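# A short proof of the noisy network coding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the noisy network coding theorem of Lim, Kim, El Gamal and Chung from first principles, for every discrete memoryless network, with any number of sources and destinations and with time sharing. The proof uses no typical sequences, no covering or packing lemmas, and no compression rates. Each node chooses its next input and its next quantizer as a random function of its whole history. The transmitted process is then exactly i.i.d., and the set of nodes about which a false hypothesis is wrong can only grow. A single first-moment estimate bounds the probability of error.

## 1. The theorem

All alphabets are finite and all logarithms are natural. A discrete memoryless network on the nodes $[N]=\{1,\dots,N\}$ is a channel $p(y|x)$, where $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$. We write $x_S=(x_k)_{k\in S}$ and $R(S)=\sum_{k\in S}R_k$.

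In a code of length $n$, node $k$ has a message $M_k$, uniform on $\lceil e^{nR_k}\rceil$ values, which is wanted by the nodes in $\mathcal D_k\subseteq[N]$. The messages are independent. The input of node $k$ at time $t$ is a function of $M_k$ and its earlier outputs. At the end, each node estimates the messages it wants from its own message and outputs. The rates are *achievable* if the probability that some estimate is wrong can be made to tend to $0$ as $n\to\infty$.

Call $S\subseteq[N]$ a *cut for $d$* if $d\notin S$ and $d$ wants the message of some node in $S$. We write $V_k$ for the compressed output, which is called $\hat Y_k$ in [1].

**Theorem** (Lim, Kim, El Gamal and Chung [1]). *Let $(Q,X,Y,V)$ have a law of the form*
$$
p(q)\,\prod_k p(x_k|q)\;p(y|x)\,\prod_k p(v_k|x_k,y_k,q), \tag{1}
$$
*and put*
$$
F_d(S)=I(X_S;V_{S^c},Y_d\mid X_{S^c},Q)-I(Y_S;V_S\mid X,V_{S^c},Y_d,Q).
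$$
*If $R(S)<F_d(S)$ for every node $d$ and every cut $S$ for $d$, then $(R_1,\dots,R_N)$ is achievable.*

When $\mathcal D_1=\dots=\mathcal D_N=\mathcal D$, the cuts for $d\in\mathcal D$ are the nonempty sets that omit $d$. The statement is then Theorem 1 of [1], the main theorem of that paper. For general $\mathcal D_k$ it is Theorem 2 of [1]. We prove the general statement.

## 2. Earlier proofs and what is new

The theorem unifies network coding [3], compress–forward relaying [4], and coding for deterministic networks [5]. The two simplest earlier proofs known to me are the following.

* **Joint decoding** ([1]; see also [2, Ch. 18]). One long message is repeated over many blocks. Relays compress with random codebooks of auxiliary rates $\hat R_k$, and the decoder tests joint typicality in all blocks. One sums over all sequences of compression indices and then eliminates the $\hat R_k$.
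* **Backward decoding** (Wu and Xie [7], simplified and extended by Kramer and Hou [8, 9]). The typicality analysis is done one block at a time. In exchange, the last compression indices must be delivered in a separate phase. A further argument removes the constraints from sets that contain no wanted message.

Yassaee and Aref [6] obtain the same rates by sliding-window decoding and a covering theorem for polytopes. Lee and Chung [10] recover the single-source case by applying a general typicality-based coding theorem to a time-unfolded network. The Poisson matching approach [12, 13] avoids typicality, but its network theorem [13] is for acyclic networks in which each node transmits once. Its authors note that this model does not include noisy network coding.

**What is new** is the proof, together with its intermediate result, the Proposition in Section 4. That result shows that symbol-by-symbol quantization loses at most $\ln(2\ln(1+K))$ per node, where $K$ bounds the alphabets of the $V_k$. Grouping channel uses removes this loss and supplies time sharing. The group length plays no part in the error analysis.

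| | Joint decoding [1] | Backward decoding [9] | This proof |
|---|---|---|---|
| Lemmas imported | covering, conditional typicality, joint typicality | the same three estimates | none |
| Auxiliary rates to eliminate | $N$ | $N$ | none |
| Kinds of error event | three | three, plus the final phase | one |
| Separate final phase | no | yes | no |
| Separate argument for sets with no wanted message | no | yes | no |

Beyond the chain rule for entropy, we use only the inequalities of Markov and Jensen and the law of the minimum of independent exponential variables.

**Credit for ingredients.** Sampling by a race of exponential variables is the functional representation of Li and El Gamal [11]. Our weight $w$ is a variant of the reciprocal-rank weight of Liu and Li [13]. Classifying false hypotheses by the nodes that can distinguish them goes back to [3, 5], and node memory is used to control time-varying cuts in the unfolded network of [5]. As in [1, 5], the decoder need not recover the compressed outputs. The use of $\min\{1,z\}\le z^\rho$ is Gallager's [14].

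## 3. A random quantizer

We first rewrite the bound. Let $B=(V_{S^c},Y_d)$. The first term of $F_d(S)$ is $H(B|X_{S^c},Q)-H(B|X,Q)$. By (1), the subtracted term is $H(V_S|X,B,Q)-\sum_{k\in S}H(V_k|X_k,Y_k,Q)$. Hence
$$
F_d(S)=H(V_{S^c},Y_d\mid X_{S^c},Q)-H(V,Y_d\mid X,Q)+\sum_{k\in S}H(V_k\mid X_k,Y_k,Q). \tag{2}
$$

The first two terms of (2) will come from a likelihood ratio. The sum will come from the following lemma. It simulates a channel exactly, and supplies a weight that has mean $1$ at every fixed output but tends to be large at the output actually chosen. Put
$$
\delta(K)=\ln\bigl(2\ln(1+K)\bigr).
$$

**Lemma.** *Let $p(v|a)$ be a channel from $\mathcal A$ to $\mathcal V$, with $|\mathcal V|\le K$. There is a random pair of functions $\varphi:\mathcal A\to\mathcal V$ and $w:\mathcal V\to(0,\infty)$, with $w$ bounded above and below by positive constants, such that for all $a$ and $v$:*

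1. $\mathbb P(\varphi(a)=v)=p(v|a)$;
2. $\mathbb E\,w(v)=1$;
3. $\mathbb E\ln w(\varphi(a))\ge H\bigl(p(\cdot|a)\bigr)-\delta(K)$.

*Proof.* Let $T_v$, $v\in\mathcal V$, be independent exponential variables of mean $1$. Then $U_v=1-e^{-T_v}$ is uniform on $(0,1)$, and $U_v\le T_v$. Define
$$
\varphi(a)=\operatorname*{arg\,min}_{v:\,p(v|a)>0}\frac{T_v}{p(v|a)},
\qquad
w(v)=\frac{1}{(U_v+1/K)\,\ln(1+K)}.
$$
The bounds on $w$ are clear, and property 2 is the identity $\int_0^1 du/(u+1/K)=\ln(1+K)$.

Fix $a$. The variables $T_v/p(v|a)$ are independent exponentials whose rates $p(v|a)$ sum to $1$. So their minimum $T$ has mean $1$ and is attained at $v$ with probability $p(v|a)$. This gives property 1.

Let $P=p(\varphi(a)|a)$. Since $U_{\varphi(a)}\le T_{\varphi(a)}=PT$,
$$
\ln w(\varphi(a))\ \ge\ \ln\frac1P-\ln\Bigl(T+\frac1{KP}\Bigr)-\ln\ln(1+K).
$$
By property 1, $\mathbb E\ln(1/P)=H(p(\cdot|a))$ and $\mathbb E(1/P)\le K$. Jensen's inequality therefore gives $\mathbb E\ln\bigl(T+1/(KP)\bigr)\le\ln2$, and property 3 follows. ∎

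## 4. A tree code

**Proposition.** *Suppose that $Q$ is constant, that each $V_k$ has an alphabet of size at most $K$, and that*
$$
R(S)<F_d(S)-|S|\,\delta(K) \tag{3}
$$
*for every $d$ and every cut $S$ for $d$. Then, for any message sets of sizes at most $\lceil e^{nR_k}\rceil$, there are codes of length $n$ whose error probability tends to $0$ exponentially in $n$.*

*Proof.* Constants in this proof do not depend on $n$.

**Encoding.** A *history* of length $t$ for node $k$ is a sequence $(m_k,v_{k1},\dots,v_{kt})$, consisting of a message and $t$ letters from the alphabet of $V_k$. Independently for each node $k$ and each of its histories of length less than $n$, draw a *label* $(x,\varphi,w)$. Here $x\sim p(x_k)$, and $(\varphi,w)$ is drawn independently of $x$ from the Lemma, applied to the channel $p(v_k|x_k,y_k)$. The labels form the code and are known to all nodes.

Node $k$ starts with the history $(M_k)$. At each time it reads the label $(x,\varphi,w)$ of its current history, sends $x$, receives $y$, and appends $\varphi(x,y)$ to its history.

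Let $L_{kt}=(X_{kt},\Phi_{kt},W_{kt})$ be the label read by node $k$ at time $t$. Let $Y_{kt}$ be its output and $V_{kt}$ the letter it appends. Omitting $k$ denotes the tuple over all nodes. The *run* consists of the messages and all the triples $(L_t,Y_t,V_t)$.

No label is read twice, because histories get longer. We may therefore draw each label at the moment it is read, and draw the unread labels after time $n$. With property 1 of the Lemma, this shows:

* **(A)** The triples $(L_t,Y_t,V_t)$, $1\le t\le n$, are i.i.d. The pairs $(\Phi_{kt},W_{kt})$, $k\in[N]$, are independent of each other and of $(X_t,Y_t)$. Thus $(X_t,Y_t,V_t)$ has the law (1).
* **(B)** Given the run, the unread labels are independent and have their original laws.

**Decoding.** Fix a node $d$. A *candidate* $c$ is a choice of one history of length $n$ for each node, in which node $d$ has its true history. Let $v_{kt}$ be the letters of $c$. Let $x_{kt}$ and $w_{kt}$ be the input and weight in the label of its prefix of length $t-1$ at node $k$. The *score* of $c$ is $\prod_{t=1}^n s_t(c)$, where
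$$
s_t(c)=p(v_t,Y_{dt}\mid x_t)\prod_{k=1}^N w_{kt}(v_{kt}), \tag{4}
$$
and $p(v,y_d|x)$ is the law of $(V,Y_d)$ given $X=x$ under (1). Node $d$ reads its estimates from a candidate of highest score.

Let $c^*$ be the true candidate, and put $r_t(c)=s_t(c)/s_t(c^*)$. Almost surely $p(V_t,Y_{dt}|X_t)$ is one of finitely many positive numbers, and the weights are bounded above and below. So $r_t(c)$ is bounded by a constant.

**Cuts only grow.** For $0\le t\le n$, let $S_t$ be the set of nodes at which $c$ and $c^*$ have different prefixes of length $t$. Then
$$
S_0\subseteq S_1\subseteq\dots\subseteq S_n\subseteq[N]\setminus\{d\}.
$$
Call this the *chain* of $c$. A chain is determined by the time, if any, at which each node enters it, so there are at most $(n+2)^N$ chains. Call a time $t\ge1$ *steady* if $S_{t-1}=S_t$. All but at most $N$ times are steady.

If $d$ errs, then some candidate $c$ has $\prod_t r_t(c)\ge1$ and has $S_0$ a cut for $d$. Every set in its chain is then a cut for $d$. Fix a chain of cuts for $d$, and let
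$$
G=\sum_{c\text{ with this chain}}\ \prod_{t=1}^n r_t(c).
$$
It suffices to show that $\mathbb P(G\ge1)$ is exponentially small, uniformly over chains.

**The first moment.** Condition on the run, which determines the set of candidates in the sum. At time $t$, such a candidate uses the true label $L_{kt}$ at each node $k\notin S_{t-1}$, and an unread label at each node $k\in S_{t-1}$. Different pairs $(k,t)$ use labels of different histories.

By (B), the factors $r_1(c),\dots,r_n(c)$ are therefore conditionally independent, and $r_t(c)$ has conditional mean $g_t(v_t)$, where
$$
g_t(v)=\frac{1}{s_t(c^*)}\;\mathbb E'\Bigl[p(v,Y_{dt}\mid x)\prod_k w_k(v_k)\Bigr].
$$
Here $\mathbb E'$ averages over fresh labels $(x_k,\varphi_k,w_k)$ for $k\in S_{t-1}$, with the other labels fixed at $L_{kt}$.

There are at most $e^{nR(S_0)}$ choices for the messages of $c$, and $v_t$ must agree with $V_t$ outside $S_t$. Dropping all other restrictions on $c$ gives
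$$
\mathbb E[G\mid\text{run}]\ \le\ e^{nR(S_0)}\prod_{t=1}^n\ \sum_{v:\ v=V_t\text{ outside }S_t} g_t(v). \tag{5}
$$
Every sum in (5) is bounded by a constant, for the same reason as $r_t(c)$.

At a steady time, with $S=S_{t-1}=S_t$, we can evaluate the sum exactly. The weights outside $S$ cancel against those in $s_t(c^*)$. The fresh weights are independent of each other and of the fresh inputs, and have mean $1$. Summing over $v_S$ and averaging over $x_S$ gives a marginal, because $X_S$ is independent of $X_{S^c}$. So the sum equals
$$
Z_t(S)=\frac{p(V_{S^c,t},Y_{dt}\mid X_{S^c,t})}{p(V_t,Y_{dt}\mid X_t)\ \prod_{k\in S}W_{kt}(V_{kt})}.
$$
Since $R(S_0)\le R(S_t)$ and at most $N$ times are not steady, there is a constant $C\ge1$, the same for all chains, such that
$$
\mathbb E[G\mid\text{run}]\ \le\ C\prod_{t\text{ steady}}e^{R(S_t)}Z_t(S_t). \tag{6}
$$

**Conclusion.** Let $S$ be a cut for $d$. By (A), property 3 of the Lemma, (2) and (3),
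$$
\begin{aligned}
\mathbb E\ln Z_t(S)&\le -H(V_{S^c},Y_d|X_{S^c})+H(V,Y_d|X)-\sum_{k\in S}\bigl(H(V_k|X_k,Y_k)-\delta(K)\bigr)\\
&=-F_d(S)+|S|\,\delta(K)\ <\ -R(S).
\end{aligned}
$$
The variable $\ln Z_t(S)$ is bounded, and its law does not depend on $t$ or $n$. Thus the function $\rho\mapsto\mathbb E\bigl[(e^{R(S)}Z_t(S))^\rho\bigr]$ equals $1$ at $\rho=0$ and has a negative derivative there. There are finitely many cuts, so we can choose $\rho,\alpha\in(0,1)$ such that this expectation is at most $\alpha$ for all of them.

Now apply Markov's inequality given the run, the bound $\min\{1,z\}\le z^\rho$, inequality (6), and the independence over time in (A):
$$
\mathbb P(G\ge1)\ \le\ \mathbb E\min\bigl\{1,\mathbb E[G\mid\text{run}]\bigr\}\ \le\ \mathbb E\bigl[\mathbb E[G\mid\text{run}]^{\rho}\bigr]\ \le\ C\alpha^{\,n-N}.
$$
Take the largest $C$ and $\alpha$ over all $d$, and sum over destinations and chains. The error probability, averaged over the labels, is at most $N(n+2)^N C\alpha^{\,n-N}$. Some choice of the labels does at least as well, and it defines a deterministic code. ∎

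## 5. Proof of the theorem

Choose rates $R'_k>R_k$ that still satisfy the strict inequalities of the theorem, and let $K$ bound the alphabet sizes of the $V_k$. For each $\ell$, choose a sequence $q_1,\dots,q_\ell$ whose empirical law tends to $p(q)$ as $\ell\to\infty$.

Regard $\ell$ consecutive uses of the network as one use of a larger network. In it, give node $k$ the input law and test channel
$$
\prod_{i=1}^{\ell}p(x_{ki}|q_i)
\qquad\text{and}\qquad
\prod_{i=1}^{\ell}p(v_{ki}|x_{ki},y_{ki},q_i).
$$
This is a law of the form (1) with constant $Q$. Its $\ell$ coordinates are independent, so the entropies in (2) add, and its cut values are $\ell F_d(S)+o(\ell)$. The loss in (3) is at most $N\delta(K^\ell)=O(\ln\ell)$. We can therefore fix $\ell$ so large that the Proposition applies to the larger network at the rates $\ell R'_k$.

A code of length $\lfloor n/\ell\rfloor$ for the larger network is a code of length $n$ for the original one: each node waits until the end of a group before using that group's outputs, and leftover channel uses are ignored. For large $n$ we have $nR_k\le\lfloor n/\ell\rfloor\,\ell R'_k$ for all $k$, so the Proposition allows message sets of sizes $\lceil e^{nR_k}\rceil$. The error probability tends to $0$, and $(R_1,\dots,R_N)$ is achievable. ∎
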